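\documentclass{article}
\usepackage{amssymb,amsmath}

\newcommand{\proof}{\noindent{\bf Proof.}\hspace{2mm}}
\newcommand{\qed}{\hfill$\square$\medbreak}
\newenvironment{repstat}[1]{\medskip\noindent{\bf #1}\ \em}{\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}

\begin{document}

\title{On the root system of a group of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Weyl group of a connected group of finite Morley rank
without unipotent torsion is the Weyl group of a root system. We deduce
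that for odd $p$ the Sylow $p$-subgroups of such a group are those of a
complex reductive group, and we compute the component groups of
centralizers of elements of odd order. No assumption is made on proper
sections. In the presence of unipotent torsion of odd characteristic,
the Weyl group differs from a reflection group only at the primes which
occur as unipotent torsion.
\end{abstract}

\section{Introduction}

According to the Cherlin--Zil'ber conjecture, the infinite simple groups
of finite Morley rank are the simple algebraic groups over algebraically
closed fields. This is known for groups containing an infinite elementary
abelian $2$-subgroup \cite{ABC} and is open otherwise; see \cite{Te} for a
recent account. Alongside the classification runs a second line of
research. It asks how much of the theory of algebraic groups can be
recovered in a group of finite Morley rank about which nothing further is
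assumed.

This line has been most successful with tori. Maximal decent tori are
conjugate \cite{Ch}, they account for all torsion when there is no
unipotent torsion \cite{BC}, and by a theorem of Alt\i nel and Burdges
their centralizers are connected \cite{AB}. A connected group $G$ with
maximal decent torus $T$ thus has a well defined finite {\em Weyl group}
\[W=W(G)=N_G(T)/C_G(T).\]

Far less is known about which finite groups arise in this way. For minimal
connected simple groups, $W$ is metacyclic \cite{AB} and indeed cyclic
\cite{BD}; see also \cite{ABF}. For general $G$, Burdges and Cherlin
showed that if $W$ is nontrivial of odd order, then $G$ has unipotent
$r$-torsion for the smallest prime $r$ dividing $|W|$
\cite[Theorem 5]{BC}. Berkman and Borovik recognize a crystallographic
reflection group in the course of their generic identification theorem
\cite{BB}, but at that point algebraic root subgroups are already
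available. In the algebraic category the answer is classical:

\begin{fact}[{\cite[\S27]{Hu}}]
The Weyl group of a connected reductive group is the Weyl group of a root
system.
\end{fact}

Our main result is the same statement in finite Morley rank. Write $T_p$
for the $p$-torsion of $T$, and
\[V_p=\qq_p\otimes_{\zz_p}\Hom(\zz_{p^\infty},T_p)\]
for its Tate space. A {\em reflection} is an involution whose fixed space
is a hyperplane. A finite linear group is {\em crystallographic} if it is
the Weyl group of a root system, possibly empty, acting by the sum of its
reflection representation and a trivial one.

\begin{theorem}\label{main}
Let $G$ be a connected group of finite Morley rank without unipotent
torsion. Then $W(G)$ acts faithfully on $V_2$ as a crystallographic
group. In particular it is the Weyl group of a root system.
\end{theorem}

This is a special case of the next theorem, which applies to all connected
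groups of odd or degenerate type. By \cite{ABC}, these include every
infinite simple group of finite Morley rank which is not already known to
be algebraic.

\begin{theorem}\label{general}
Let $G$ be a connected group of finite Morley rank without unipotent
$2$-torsion. Let $W_0$ be the kernel of the action of $W=W(G)$ on $V_2$,
and let $W_1/W_0$ be the subgroup of $W/W_0$ generated by reflections.
\begin{enumerate}
\item If a prime $p$ divides $|W_0|\cdot[W:W_1]$, then $p$ is odd and $G$
has unipotent $p$-torsion.
\item The group $W_1/W_0$ is crystallographic, unless $G$ has both
unipotent $3$-torsion and unipotent $7$-torsion.
\end{enumerate}
\end{theorem}

When $|W|$ is odd, the first part extends \cite[Theorem 5]{BC} from the
smallest prime divisor to all of them.

There is a parallel in homotopy theory. Dwyer and Wilkerson proved that
the Weyl group of a connected $p$-compact group is a $p$-adic reflection
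group \cite{DW2}. They also found one at the prime $2$ whose Weyl group
$G_{24}$ is not crystallographic \cite{DW1}; it is closely related to a
configuration which Solomon had excluded in finite groups \cite{So}. Their
cohomological methods are not available here. On the other hand, a group of
finite Morley rank can be examined at several primes at once. This is how
we exclude $G_{24}$, and it also yields the following.

\begin{theorem}\label{sylow}
Let $G$ be a connected group of finite Morley rank without unipotent
torsion, and $p$ an odd prime. Then the Sylow $p$-subgroups of $G$ are
isomorphic to those of a connected complex reductive group.
\end{theorem}

Section \ref{background} collects what we need about tori. Section
\ref{critical} analyzes the smallest groups whose Weyl group has order
divisible by a given prime. The argument there plays two commuting
$p$-elements against each other, an idea which is close to the proof of
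\cite[Theorem 5]{BC}. The comparison of Tate modules at different primes
goes back to \cite{BB}. Theorems \ref{main} and \ref{general} are proved
in Section \ref{reflections}, and Theorem \ref{sylow} in Section
\ref{odd}. The last section is an application to centralizers of torsion
elements.

These results fall short of the algebraicity conjecture. Theorem
\ref{main} produces a root system, but neither root subgroups nor a field.
Nor can we eliminate the exceptions allowed by Theorem \ref{general} when
unipotent torsion is present.

\section{Background on tori}\label{background}

Our general reference is \cite{BN}. The definable hull of $X$ is $d(X)$.
A {\em $p$-torus} is a divisible abelian $p$-group, and a {\em decent
torus} is the definable hull of a divisible abelian torsion subgroup. A
{\em unipotent $p$-subgroup} is a definable connected nilpotent $p$-group
of bounded exponent. A group is of {\em $p^\perp$-type}, or {\em without
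unipotent $p$-torsion}, if it has no nontrivial one. It is {\em without
unipotent torsion} if this holds for every $p$. A {\em Sylow
$p$-subgroup} is a maximal solvable $p$-subgroup.

In the following facts $G$ is a group of finite Morley rank.

\begin{fact}[{\cite{BP}; \cite[\S6.4]{BN}}]\label{rigid}
A $p$-torus $P$ of $G$ has finite Pr\"ufer rank, and $N_G(P)/C_G(P)$ is
finite. If $G$ is of $p^\perp$-type, every solvable $p$-subgroup is a
finite extension of a $p$-torus.
\end{fact}

\begin{fact}[\cite{Ch}]\label{conj}
The maximal decent tori of $G$ are conjugate.
\end{fact}

\begin{fact}[{\cite[Theorem 1]{AB}}]\label{connected}
If $G$ is connected, the centralizer of any decent torus of $G$ is
connected.
\end{fact}

Since $C_G(X)=C_G(d(X))$, Fact \ref{connected} applies to $p$-tori as well.

\begin{fact}[{\cite[Theorems 3 and 4]{BC}}]\label{torsion}
Let $G$ be of $p^\perp$-type.
\begin{enumerate}
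\item If $G$ is connected, every $p$-element $x$ lies in every maximal
$p$-torus of $C_G(x)$.
\item The Sylow $p$-subgroups of $G$ are conjugate.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Ex.~11 p.~93; Lemma 6.1]{BN}}]\label{lifting}
If $H$ is a definable normal subgroup of $G$, every $p$-element of $G/H$
is the image of a $p$-element of $G$. If $G$ is connected with finite
center, then $G/Z(G)$ is centerless.
\end{fact}

Let $G$ be connected, with maximal decent torus $T$. By Fact \ref{conj},
$P=T_p$ is a maximal $p$-torus, and all maximal $p$-tori are conjugate.
As $P$ is the $p$-torsion of $d(P)$, its normalizer is definable. We put
\[A_p(G)=N_G(P)/C_G(P)\leq\GL(V_p).\]
If $L$ is a definable connected subgroup containing $P$, we regard
$A_p(L)$ as a subgroup of $A_p(G)$. By the Frattini argument applied to
$T\leq C_G(P)$, the restriction map $W(G)\to A_p(G)$ is onto.

Each subspace $U$ of $V_p$ is the Tate space of a $p$-torus $P_U\leq P$.
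We write
\[L_U=C_G(P_U).\]
This group contains $T$, and it is connected by Fact \ref{connected}.
The groups $W(L_U)$ and $A_p(L_U)$ are the pointwise stabilizers of $U$ in
$W(G)$ and $A_p(G)$.

\begin{lemma}\label{basic}
Let $G$ be a group of finite Morley rank of $p^\perp$-type.
\begin{enumerate}
\item Every finite $p$-subgroup of $G$ normalizes a maximal $p$-torus.
\item If $G$ is connected, then $x\in C_G^\circ(x)$ for every $p$-element
$x$, and every $p$-element of $C_G(P)$ lies in $P$.
\item If $G$ is connected, the kernel of $W(G)\to A_p(G)$ has order prime
to $p$.
\end{enumerate}
\end{lemma}
\proof
By Fact \ref{rigid}, a Sylow $p$-subgroup containing a maximal $p$-torus
normalizes it. So 1 follows from Fact \ref{torsion}.2. Part 2 is immediate
from Fact \ref{torsion}.1. A $p$-element of the kernel in 3 is represented
by a $p$-element of $C_G(P)$, by Fact \ref{lifting}, and this
representative lies in $P\leq T$.
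\qed

\begin{lemma}\label{central}
Let $G$ be connected of $p^\perp$-type, $Z$ a definable central subgroup,
and $\bar G=G/Z$. Then $\bar G$ is of $p^\perp$-type, $\bar P$ is a maximal
$p$-torus of $\bar G$, and $A_p(G)\cong A_p(\bar G)$. The module $V_p(G)$
is the sum of $V_p(\bar G)$ and a trivial module.
\end{lemma}
\proof
Let $\bar X$ be a definable abelian subgroup of $\bar G$. Its preimage $X$
is nilpotent, so the $p$-elements of $X$ form a subgroup $S$. This is a
finite extension of a $p$-torus $S_0$, and by Fact \ref{lifting} it maps
onto the $p$-torsion of $\bar X$. If $\bar X$ has exponent $p$, it follows
that $\bar X$ is finite. Hence $\bar G$ is of $p^\perp$-type.

Now take $\bar X=d(\bar Q)$, where $\bar Q$ is a $p$-torus containing
$\bar P$. Then $S_0=P$ by maximality of $P$, so $\bar Q=\bar P$. Moreover
$P$ is characteristic in $X$, so $A_p(G)\to A_p(\bar G)$ is onto. The
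kernel of the surjection $V_p(G)\to V_p(\bar G)$ comes from $P\cap Z$ and
is a trivial module. Maschke's theorem gives the decomposition of $V_p(G)$,
and with it the injectivity of $A_p(G)\to A_p(\bar G)$.
\qed

\section{Critical groups}\label{critical}

A connected group $H$ of finite Morley rank and $p^\perp$-type will be
called {\em $p$-critical} if
\begin{itemize}
\item $H$ is centerless and $p$ divides $|A_p(H)|$;
\item $p$ does not divide $|A_p(L)|$ for any proper definable connected
subgroup $L$ containing a maximal $p$-torus of $H$.
\end{itemize}

\begin{lemma}\label{reduction}
Let $G$ be connected of $p^\perp$-type, with $|A_p(G)|$ divisible by $p$.
Then $G$ has a $p$-critical definable section $H$ such that $A_p(H)$ is
identified with a subgroup of $A_p(G)$, acting on $V_p(G)$ as the sum of
$V_p(H)$ and a trivial module. If $G$ is without unipotent torsion, so is
$H$.
\end{lemma}
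\proof
Let $L$ have minimal rank among the definable connected subgroups which
contain $P$ and have $|A_p(L)|$ divisible by $p$. Some factor of the upper
central series of $L$ is finite. So by Fact \ref{lifting} this series has a
term $Z$ for which $H=L/Z$ is centerless. Repeated use of Lemma
\ref{central} gives the assertions about $A_p(H)$, $V_p(H)$ and unipotent
torsion.

Let $M/Z$ be a proper definable connected subgroup of $H$ containing a
maximal $p$-torus, which we may take to be the image of $P$. Then
$P\leq M^\circ<L$ and $M/Z\cong M^\circ/(M^\circ\cap Z)$. By Lemma
\ref{central} again, $A_p(M/Z)\cong A_p(M^\circ)$, which has order prime
to $p$.
\qed

We will twice use the following consequence of Sylow's theorem.

\medskip\noindent
$(*)$ \ {\em In a finite group, let $w$ have order $p$ and normalize a
subgroup $B$ of order prime to $p$. Then every element of order $p$ in
$w^{-1}B$ is conjugate to $w^{-1}$.}
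\medskip

The next proposition is the heart of the paper.

\begin{prop}\label{core}
Let $H$ be $p$-critical and let $w\in A_p(H)$ have order $p$. Then
$\dim V_p=p-1$, the element $w$ fixes no nonzero vector of $V_p$, and $w$
is conjugate to $w^{-1}$ in $A_p(H)$.
\end{prop}
\proof
Centralizers and normalizers are taken in $H$. We begin with two claims
about an arbitrary maximal $p$-torus $Q$ and a $p$-element
$x\in N(Q)\setminus Q$.

\smallskip\noindent
(a) {\em If $1\neq u\in Q$, then $x\notin C^\circ(u)$.}

The group $C^\circ(u)$ contains $Q$, and it is proper since $H$ is
centerless. So $A_p(C^\circ(u))$ has order prime to $p$. If $x$ were in
$C^\circ(u)$ it would therefore centralize $Q$, and it would lie in $Q$ by
Lemma \ref{basic}.2.

\smallskip\noindent
(b) {\em The group $C_Q(x)$ is finite, and all elements of $xQ$ are
conjugate under $Q$.}

If $C_Q(x)$ is infinite, it contains a nontrivial $p$-torus $Q_0$. Since
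$C(Q_0)$ is connected, $x\in C(Q_0)\leq C^\circ(u)$ for every $u\in Q_0$,
contrary to (a). Thus the endomorphism $s\mapsto[x,s]$ of $Q$ has finite
kernel. As $Q$ is divisible of finite Pr\"ufer rank, it is onto.

\smallskip
Let $y\in N(P)$ be a $p$-element representing $w$. Then $y^p\in P$ and
$y\in C^\circ(y)\leq C^\circ(y^p)$, both by Lemma \ref{basic}.2. Hence
$y^p=1$ by (a). By (b), $w$ fixes no nonzero vector. So its characteristic
polynomial is $(1+X+\dots+X^{p-1})^e$ for some $e\geq1$, and
$\dim V_p=e(p-1)$. The group $E=C_P(y)$ is the kernel of $1-w$ on $P$, and
therefore has order $\det(1-w)=p^e$.

By Lemma \ref{basic}.1 applied to $C(y)$, the group $E$ normalizes a
maximal $p$-torus $P'$ of $C(y)$. We have $y\in P'$ by Fact
\ref{torsion}.1. Any $p$-torus containing $P'$ then centralizes $y$, so $P'$
is a maximal $p$-torus of $H$. If $1\neq t\in E\cap P'$, then
$y\in P'\leq C^\circ(t)$, which contradicts (a) for $P$ and $y$. Hence
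$E\cap P'=1$.

Now apply (b) to $P'$: no nontrivial element of $E$ fixes a nonzero vector
of the Tate space of $P'$. A finite abelian group acting in this way on a
nonzero space is cyclic. Also $E$ has exponent $p$, because
$1+w+\dots+w^{p-1}$ annihilates $P$. Thus $e=1$ and $\dim V_p=p-1$.

It remains to invert $w$. Write $E=\langle t\rangle$, so that
$\langle y,t\rangle$ is elementary abelian of order $p^2$. By (b) there are
$s\in P$ and $s'\in P'$ with
\[y^s=yt,\quad t^s=t,\qquad t^{s'}=ty,\quad y^{s'}=y.\]
These two transvections generate $\SL_2(p)$. Hence some $g\in H$ inverts
both $y$ and $t$. It normalizes $C^\circ(t)$, so there is $c\in C^\circ(t)$
such that $h=gc$ normalizes $P$. Then
\[y^h=(y^{-1})^c\in y^{-1}C^\circ(t).\]
Put $B=A_p(C^\circ(t))$. This group has order prime to $p$ and is
normalized by $w$, and we have shown that a conjugate of $w$ lies in
$w^{-1}B$. We conclude by $(*)$.
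\qed

\begin{cor}\label{element}
Let $G$ be a connected group of finite Morley rank and $p^\perp$-type. If
$p$ divides $|W(G)|$, then $W(G)$ contains an element $w$ of order $p$
which is conjugate to $w^{-1}$ and satisfies $\dim[V_p,w]=p-1$.
\end{cor}
\proof
By Lemma \ref{basic}.3, $p$ divides $|A_p(G)|$. Lemma \ref{reduction} and
Proposition \ref{core} give such an element in $A_p(G)$. By Lemma
\ref{basic}.3 it lifts to an element of order $p$ in $W(G)$, and by $(*)$
the lift is conjugate to its inverse.
\qed

For $p=2$ this element acts as a reflection on $V_2$. For odd $p$ its
existence forces $|W(G)|$ to be even.

\section{Reflections}\label{reflections}

For a finite linear group $A$ in characteristic zero, let $R(A)$ be the
normal subgroup generated by its reflections. The group $R=R(A)$ is a
direct product of irreducible reflection groups $R_i$, and $[V,R]$ is the
direct sum of the spaces $[V,R_i]$.

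\begin{fact}[\cite{CE}]\label{classification}
A finite irreducible reflection group over a field of characteristic zero
is absolutely irreducible. If its character is rational valued, it is
crystallographic. Over $\qq_2$ the only other irreducible reflection group
is $G_{24}\cong\zz/2\zz\times\PSL_2(7)$, which has degree $3$ and a single
conjugacy class of reflections.
\end{fact}

An irreducible crystallographic group has one class of reflections for each
root length. There are at most two lengths, and when there are two the
ratio of their squares is $2$ or $3$.

\begin{lemma}\label{stabilizer}
Let $V$ be a finite dimensional $\qq_p$-space, $A\leq\GL(V)$ a finite
group, and $\ell$ a prime dividing $[A:R(A)]$. Suppose that $p=2$, or that
$\ell=p$ and the character of $V$ is rational valued. Then there is a
subspace $U$ whose pointwise stabilizer $A_U$ contains no reflection and
has order divisible by $\ell$.
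\end{lemma}
\proof
Choose $U$ maximal such that $\ell$ divides $[A_U:R(A_U)]$. Put
$R=R(A_U)$, and suppose that $R\neq1$. Let $a\in A_U$ have order $\ell$
modulo $R$.

It suffices to find an element of $Ra$ which fixes a nonzero vector
$v\in[V,R]$. Indeed $R$ does not fix $v$, so $U'=U+\qq_pv$ properly
contains $U$. Since $R(A_{U'})\leq R$, the prime $\ell$ then divides
$[A_{U'}:R(A_{U'})]$, contrary to the choice of $U$.

The element $a$ permutes the irreducible factors of $R$. Let $R_1$ be one of
them, with an orbit of length $m$. Put $V'=[V,R_1]$, and let $b$ be the
restriction of $a^m$ to $V'$. Then $b$ normalizes $R_1$, and
$b^\ell\in R_1$. Suppose that $rb$ fixes a nonzero $v'\in V'$ for some
$r\in R_1$. As $R_1$ acts trivially on the other summands, $(ra)^m$ agrees
with $rb$ on $V'$. So $ra$ fixes the nonzero vector
$\sum_{i<m}(ra)^iv'$. We are thus reduced to finding such an $r$.

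Assume first that $b$ preserves a conjugacy class of reflections of $R_1$.
Then for some $r\in R_1$ the element $rb$ centralizes a reflection $s$. It
acts on the line $[V',s]$ by a root of unity $c\in\qq_p$. If $p=2$, then
$c=\pm1$. If $p$ is odd, then $(rb)^p$ lies in the crystallographic group
$R_1$, so $c^p=\pm1$. As $\qq_p$ has no primitive $p$th root of unity, again
$c=\pm1$. Hence $rb$ or $srb$ fixes the line pointwise, as required.

Otherwise $R_1$ is crystallographic with two root lengths, and $b$ exchanges
its two classes of reflections. Then $\ell=2$, so $p=2$. The
$R_1$-invariant quadratic form $q$ is unique up to a scalar. So $b$
multiplies it by a root of unity of $\qq_2$, that is, by $\pm1$. A long root
$\alpha$ is sent to $c\beta$, with $\beta$ a short root and $c\in\qq_2$.
Therefore
\[c^2=\pm q(\alpha)/q(\beta)\in\{\pm2,\pm3\}.\]
None of these numbers is a square in $\qq_2$, so this case does not arise.
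\qed

\begin{repstat}{Theorem \ref{general}}
Let $G$ be a connected group of finite Morley rank without unipotent
$2$-torsion. Let $W_0$ be the kernel of the action of $W=W(G)$ on $V_2$,
and let $W_1/W_0$ be the subgroup of $W/W_0$ generated by reflections.
\begin{enumerate}
\item If a prime $p$ divides $|W_0|\cdot[W:W_1]$, then $p$ is odd and $G$
has unipotent $p$-torsion.
\item The group $W_1/W_0$ is crystallographic, unless $G$ has both
unipotent $3$-torsion and unipotent $7$-torsion.
\end{enumerate}
\end{repstat}
\proof
We have $W/W_0=A_2(G)$ and $W_1/W_0=R(A_2(G))$. Call the latter group $R$.

1. There is a subspace $U\leq V_2$ such that $p$ divides $|W(L_U)|$ and no
element of $W(L_U)$ acts as a reflection on $V_2$. If $p$ divides $|W_0|$ we
take $U=V_2$, and otherwise we apply Lemma \ref{stabilizer} with $\ell=p$ to
$A_2(G)$.

By Corollary \ref{element} for the prime $2$, the order of $W(L_U)$ is odd.
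In particular $p$ is odd, and no nontrivial element of $W(L_U)$ is conjugate
to its inverse. By Corollary \ref{element} for the prime $p$, the group $L_U$
cannot be of $p^\perp$-type.

2. Suppose that $R$ has a factor $R_1\cong G_{24}$, and that $G$ is of
$p^\perp$-type with $p=3$ or $p=7$. Let $U$ be the fixed space of $R_1$ in
$V_2$. The reflections fixing $U$ pointwise are those of $R_1$. So after
replacing $G$ by $L_U$ we may assume that $R\cong G_{24}$, and that $W$ acts
trivially on a subspace of codimension $3$ in $V_2$.

The prime $p$ divides $|W|$, so we may take $w$ as in Corollary
\ref{element}. By part 1, its image in $A_2(G)$ is an element of order $p$ of
$R$.

Let $p=7$. As $2$ has order $3$ modulo $7$, the eigenvalues of $w$ on $V_2$
other than $1$ are $\zeta,\zeta^2,\zeta^4$, for a primitive seventh root of
unity $\zeta$. This set is not closed under inversion, although $w$ is
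conjugate to $w^{-1}$. This is a contradiction.

Let $p=3$. The simple group $\PSL_2(7)$ is generated by an involution and an
element of order $3$, hence by two conjugate elements of order $3$. Also its
elements of order $3$ are all conjugate. So $w$ has a conjugate $w'$ such
that $X=\langle w,w'\rangle$ maps onto the subgroup $\PSL_2(7)$ of $R$.

Let $X_0$ be the kernel of the action of $X$ on $V_3$. Since
$\dim[V_3,w]=2$, the group $X/X_0$ acts faithfully on a $\qq_3$-space of
dimension at most $4$. As $3$ has order $6$ modulo $7$, it has no element of
order $7$. Hence $X_0$ has nontrivial image in $\PSL_2(7)$, and by simplicity
it maps onto it. Thus $3$ divides $|X_0|$, contrary to Lemma \ref{basic}.3.

Fact \ref{classification} now shows that $R$ is crystallographic.
\qed

\begin{repstat}{Theorem \ref{main}}
Let $G$ be a connected group of finite Morley rank without unipotent
torsion. Then $W(G)$ acts faithfully on $V_2$ as a crystallographic
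group. In particular it is the Weyl group of a root system.
\end{repstat}
\proof
By the first part of Theorem \ref{general}, $W_0=1$ and $W_1=W$. The second
part completes the proof.
\qed

In this situation the groups $W(L_U)$, for $U\leq V_2$, are exactly the
parabolic subgroups of $W$. Note also that Theorem \ref{main} applies to every
definable connected subgroup containing $T$. The Weyl group of such a
subgroup is therefore generated by reflections of $W$.

\section{Odd primes}\label{odd}

In this section $G$ is a connected group of finite Morley rank without
unipotent torsion, $p$ is an odd prime, and $P=T_p$. We use the root system
found at the prime $2$ to control the action on $P$. Two standard facts about
Weyl groups are needed.

\begin{fact}[{\cite[Theorem 6.3.8]{GP}; \cite[\S1.12]{Hu2}}]\label{weyl}
Every character of the Weyl group of a root system is rational valued. In its
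reflection representation, the pointwise stabilizer of a subspace is generated
by the reflections it contains.
\end{fact}

\begin{prop}\label{oddrefl}
The group $R(A_p(G))$ is crystallographic, and its index in $A_p(G)$ is prime
to $p$.
\end{prop}
\proof
By Theorem \ref{main} and Fact \ref{weyl}, the character of $V_p$ is rational
valued. The first assertion follows from Fact \ref{classification}.

Suppose that $p$ divides the index. By Lemma \ref{stabilizer}, some
$A_p(L_U)$ has order divisible by $p$ and contains no reflection. Lemma
\ref{reduction} then gives a $p$-critical group $H$, without unipotent
torsion, such that $A_p(H)$ contains no reflection.

By Theorem \ref{main}, $W(H)$ is the Weyl group of a root system $\Phi$. A
proper parabolic subgroup of $W(H)$ is the Weyl group of a proper definable
connected subgroup containing a maximal decent torus. By criticality and
Lemma \ref{basic}.3, it has order prime to $p$. Hence $\Phi$ is irreducible.

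In each of the types $B_n$, $C_n$, $D_n$, $F_4$, $E_6$, $E_7$, $E_8$, an odd
prime dividing the order of the Weyl group already divides the order of a
proper parabolic subgroup of type $A$. So either $\Phi$ is of type $A_{p-1}$,
or $p=3$ and $\Phi$ is of type $G_2$.

Put $V=V_p(H)$ and let $w\in W(H)$ have order $p$. By Proposition
\ref{core}, $\dim V=p-1$ and $w$ fixes no nonzero vector. If $p=3$, then
$W(H)$ is dihedral. An involution inverting $w$ acts on the plane $V$ as a
nonscalar involution, that is, as a reflection. This is a contradiction.

So $p\geq5$ and $W(H)=\Sym(p)$. The module $V$ is irreducible already under
$\langle w\rangle$, and its character takes the value $-1$ at the $p$-cycle
$w$. By the Murnaghan--Nakayama rule, $V$ is an exterior power of the standard
representation. Having dimension $p-1$, it is the standard representation or
its product with the sign character.

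In the first case the transpositions act as reflections, a contradiction. In
the second case the stabilizer of the vector $(1,\dots,1,1-p)$ is the
alternating group of degree $p-1$. But this stabilizer is the Weyl group of the
centralizer of a $p$-torus, so by Theorem \ref{main} it is generated by
transpositions. This is again a contradiction.
\qed

We next determine how a Sylow $p$-subgroup is built from $P$ and $A_p(G)$.

\begin{lemma}\label{cover}
Suppose that $C_G(P)\leq M\leq N_G(P)$ and that $M/C_G(P)$ is a $p$-group.
Then every Sylow $p$-subgroup $S$ of $M$ satisfies $S\cap C_G(P)=P$ and
$SC_G(P)=M$.
\end{lemma}
\proof
The first equality follows from Lemma \ref{basic}.2. For the second, by
conjugacy it is enough to find one solvable $p$-subgroup covering $M/C_G(P)$.
We argue by induction on the order of this quotient.

Let $M_0\geq C_G(P)$ be normal of index $p$ in $M$, and let $S_0$ be a Sylow
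$p$-subgroup of $M_0$. By the Frattini argument some $x\in M\setminus M_0$
normalizes $S_0$. A power of $x$ centralizes both $P$ and the finite group
$S_0/P$. It acts on $S_0$ through the torsion group $Z^1(S_0/P,P)$. So $x$ has
finite order modulo the definable group $C=C_M(S_0)\leq C_G(P)$.

Raising $x$ to a power prime to $p$, we may assume that it is a $p$-element
modulo $C$. By Fact \ref{lifting}, the coset $xC$ contains a $p$-element $x'$.
Then $S_0\langle x'\rangle$ is the required subgroup.
\qed

\begin{prop}\label{split}
Let $\bar S$ be a Sylow $p$-subgroup of $R=R(A_p(G))$. The Sylow $p$-subgroups
of $G$ are isomorphic to $P\rtimes\bar S$.
\end{prop}
\proof
By Lemma \ref{cover} there is a $p$-subgroup $S$ of $N_G(P)$ which is an
extension of $P$ by $\bar S$. Any solvable $p$-subgroup containing $S$
normalizes $P$, by Fact \ref{rigid}. As $\bar S$ is a Sylow $p$-subgroup of
$A_p(G)$ by Proposition \ref{oddrefl}, $S$ is a Sylow $p$-subgroup of $G$. We
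must show that the extension splits.

For $X\leq\bar S$, write $S_X$ for its preimage in $S$. Suppose that $g\in R$
and $X^g\leq\bar S$, and let $n\in N_G(P)$ represent $g$. Then $S_X^n$ and
$S_{X^g}$ are Sylow $p$-subgroups of the preimage of $X^g$ in $N_G(P)$. By
Fact \ref{torsion}.2 and Lemma \ref{cover}, they are conjugate under $C_G(P)$.
So some representative of $g$ carries $S_X$ onto $S_{X^g}$.

This says that the class of $S$ in $H^2(\bar S,P)$ is stable. It is therefore
the restriction of a class in $H^2(R,P)$ \cite[III.10.3]{Br}. In other words,
there is an abstract extension $\tilde N$ of $P$ by $R$ in which the preimage of
$\bar S$ is $S$. We show that $\tilde N$ splits.

Let $s_1,\dots,s_n$ be simple reflections of $R$. As $p$ is odd, they lift to
involutions $n_1,\dots,n_n$ of $\tilde N$. It suffices to check the Coxeter
relations. Fix $i\neq j$, and let $m\in\{2,3,4,6\}$ be the order of $s_is_j$.
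Put
\[D=\langle s_i,s_j\rangle,\qquad z=(n_in_j)^m\in P.\]
Both $n_i$ and $n_j$ invert $z$, so every reflection of $D$ inverts $z$. We will
find one which fixes $z$; then $z=1$ because $p$ is odd. Observe that every
nontrivial rotation of $D$ has the same fixed space $U$ in $V_p$ as $D$ itself.

If $p$ does not divide $m$, then $C_P(s_is_j)$ is divisible, so it is equal to
$P_U$. It contains $z$, and $s_i$ fixes it pointwise.

Otherwise $p=3$, and $u=(s_is_j)^{m/3}$ has order $3$. Conjugating $n_i$ and
$n_j$ in $\tilde N$, we may assume that $u\in\bar S$. Then
$y=(n_in_j)^{m/3}$ lies in $S\leq G$. It represents $u$, and $y^3=z$. By Lemma
\ref{basic}.2,
\[y\in C_G^\circ(y)\leq C_G^\circ(z).\]
Thus $u\in A_3(C_G^\circ(z))$. By Proposition \ref{oddrefl} applied to
$C_G^\circ(z)$, the element $u$ lies in the reflection subgroup $R'$ of this
group. Since $u$ fixes $U$ pointwise, Fact \ref{weyl} gives a reflection
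$r\in R'$ fixing $U$ pointwise. The pointwise stabilizer of $U$ in $R$ is the
parabolic subgroup $D$. So $r\in D$, and $r$ fixes $z$.
\qed

\begin{repstat}{Theorem \ref{sylow}}
Let $G$ be a connected group of finite Morley rank without unipotent
torsion, and $p$ an odd prime. Then the Sylow $p$-subgroups of $G$ are
isomorphic to those of a connected complex reductive group.
\end{repstat}
\proof
Let $R=R(A_p(G))$ and $\Lambda=\Hom(\zz_{p^\infty},P)$. As $R$ is
crystallographic, it preserves a free $\zz$-module $Y_0$ with
$V_p=\qq_p\otimes Y_0$. Then $Y=\Lambda\cap Y_0[1/p]$ is an $R$-invariant
lattice with $\zz_p\otimes Y=\Lambda$. Hence $P\cong\zz_{p^\infty}\otimes Y$ as
$R$-modules.

For each reflection $s\in R$, choose a generator $\alpha_s^\vee$ of the
sublattice of $Y$ inverted by $s$. Define $\alpha_s\in\Hom(Y,\zz)$ by
$y-sy=\alpha_s(y)\alpha_s^\vee$. The elements $\pm\alpha_s$ and
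$\pm\alpha_s^\vee$ form a reduced root datum with Weyl group $R$. Let
$\mathbf G$ be the connected complex reductive group with this root datum and
with cocharacter lattice $Y$.

The group $\mathbf G$ is itself connected of finite Morley rank and without
unipotent torsion. Its maximal $p$-torus is $\zz_{p^\infty}\otimes Y$, and
$A_p(\mathbf G)=R$. By Proposition \ref{split}, the Sylow $p$-subgroups of $G$
and of $\mathbf G$ are both isomorphic to $P\rtimes\bar S$.
\qed

\section{Centralizers of torsion elements}

Fact \ref{connected} does not extend from tori to their elements, even in
algebraic groups. Deloro \cite{De} bounded the exponent of the component group
of the centralizer of a $p$-element. For elements of odd order, Theorem
\ref{main} lets us read off this group from $W$, exactly as one does for
reductive groups.

\begin{cor}
Let $G$ be a connected group of finite Morley rank without unipotent torsion,
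$T$ a maximal decent torus, and $x\in T$ an element of finite odd order. Let
$W_x$ be the subgroup of $W=W(G)$ generated by those reflections which fix $x$.
Then $W(C_G^\circ(x))=W_x$, and
\[C_G(x)/C_G^\circ(x)\cong C_W(x)/W_x.\]
\end{cor}
\proof
As $C_G(T)$ is connected, it lies in $C_G^\circ(x)$. By the Frattini argument,
\[C_G(x)/C_G^\circ(x)\cong C_W(x)/W(C_G^\circ(x)).\]
By Theorem \ref{main}, $W(C_G^\circ(x))$ is generated by reflections of $W$, so
it is contained in $W_x$.

Conversely, let $s$ be a reflection fixing $x$. For odd $p$ the group
$C_{T_p}(s)$ is a direct factor of $T_p$, hence divisible. Let $Q$ be the product
of these groups over the primes dividing the order of $x$. Then $d(Q)$ is a
decent torus containing $x$, and any representative of $s$ centralizes it. By
Fact \ref{connected}, this representative lies in
$C_G(d(Q))\leq C_G^\circ(x)$.
\qed

\end{document}
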